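\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem*{quoted}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Symp}{\mathrm{Symp}_c}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Lagrangian concordances in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a parametric $h$-principle for Lagrangian concordances in dimension four: after stabilizing the ends, every compact family of totally real concordances can be made Lagrangian, relative to the members that already are. We use it to realize by symplectomorphisms an infinite rank group of diffeomorphisms built from Watanabe's theta-graph classes. In particular, the compactly supported symplectic mapping class group of the symplectization of a closed Stein fillable three-manifold need not be finitely generated.
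\end{abstract}
\maketitle

\section*{Introduction}

How much of the smooth topology of surfaces in dimension four is present among Lagrangian surfaces? For the standard Legendrian unknot $U\subset(S^3,\xi_{std})$ there is very little. Its Lagrangian disks are unknotted \cite{EP}, and its Lagrangian concordances to itself are Hamiltonian isotopic to the trivial cylinder \cite{CDGG}. Symplectomorphisms show a similar rigidity. By \cite{HPW}, the group $\Symp(SY)$ of compactly supported symplectomorphisms of the symplectization of a standard lens space $Y=L(p,1)$ is weakly equivalent to the loop space of a compact group of contactomorphisms of $Y$.

Zigzags change the picture. Lin \cite{Lin} proved that every Legendrian knot in $S^3$ has a stabilization with an exact Lagrangian cap. This is a counterpart in dimension four of the $h$-principle of Eliashberg and Murphy \cite{EMu}. Dimitroglou Rizell \cite{DR} later showed that a totally real concordance is approximated by a Lagrangian one after stabilizing its ends; see \cite{DRG} for applications. These theorems produce one surface at a time. Our first result shows that the flexibility holds for whole spaces of surfaces. We write $\Lambda^{(n)}$ for the Legendrian knot $\Lambda$ with $n$ positive and $n$ negative stabilizations.

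\begin{theorem}\label{main}
Let $\Lambda_\pm$ be Legendrian knots in a contact three-manifold $Y$. Let $\{f_u\}$ be a family of totally real concordances from $\Lambda_-$ to $\Lambda_+$ in $SY$, parametrized by a compact manifold $P$, possibly with boundary. Suppose that $f_u$ is Lagrangian for $u$ near a closed set $Q\subset P$. Then, for all sufficiently large $n$, there is a family $\{L_u\}$ of Lagrangian concordances from $\Lambda_-^{(n)}$ to $\Lambda_+^{(n)}$ which is smoothly isotopic to $\{f_u\}$, and such that $L_u$ is an $n$-fold stabilization of $f_u$ for $u\in Q$.
\end{theorem}

The isotopy moves the ends inside standard neighborhoods of $\Lambda_\pm$, independently of $u$. At the price of a larger $n$, it takes place in any prescribed neighborhoods of the surfaces $f_u$. Taking for $P$ a sphere or a disk, we see that stabilization makes the inclusion of Lagrangian concordances in totally real ones surjective and injective on every homotopy group. The homotopy type of the latter space is a problem of differential topology, by a theorem of Gromov. When $P$ is a point and $Q$ is empty we recover the main existence statement of \cite{DR}, with a different proof.

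Spaces of surfaces in dimension four have phenomena that are invisible for a single surface. Budney and Gabai \cite{BG} discovered that $\pi_0\Diff_\partial(S^1\times D^3)$ has infinite rank, and Watanabe \cite{Wat} obtained such classes by surgery on theta-graphs. We show that these phenomena occur in symplectic topology.

\begin{theorem}\label{symp}
For every sufficiently large odd $g$ there is a Stein fillable contact manifold $(Y,\xi)$, which is a bundle over the circle with fiber a closed surface of genus $g$, such that $\pi_0\Symp(SY)$ surjects onto an abelian group of infinite rank. The surjection depends only on the smooth isotopy class of a symplectomorphism, and the classes induced by loops of contactomorphisms of $Y$ have cyclic image.
\end{theorem}

\begin{theorem}\label{conc}
For every sufficiently large $n$, the fundamental group of the space of Lagrangian concordances from $U^{(n)}$ to itself in $SS^3$, based at the trivial cylinder, surjects onto an abelian group of infinite rank.
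\end{theorem}

Thus the description of $\Symp(SY)$ by loops of contactomorphisms fails for general $Y$, by a group of infinite rank.

\begin{remark}
Symplectic mapping class groups that are not finitely generated are known for certain K3 surfaces \cite{SS}. There the relevant classes are detected by Floer theory and the smooth mapping class group is not the source of the phenomenon. The classes of Theorem \ref{symp} are independent already as diffeomorphisms.
\end{remark}

We now fix our conventions. Contact manifolds are cooriented and need not be compact. The symplectization of $(Y,\ker\alpha)$ is $SY=\R\times Y$, with $\lambda=e^t\alpha$ and $\omega=d\lambda$. Contact embeddings lift to embeddings of symplectizations that preserve $\lambda$. Our local model is
\[
N_\varepsilon=\{(\theta,y,z): |y|,|z|\le\varepsilon\}\subset J^1(\R/2\pi\Z),\qquad \alpha=dz-y\,d\theta,
\]
with zero section $\Lambda_0$. On $\R\times N_\varepsilon$ we use the compatible almost complex structure $J_0$ given by $J_0\partial_t=\partial_z$ and $J_0(\partial_\theta+y\partial_z)=\partial_y$.

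Choose strict contact embeddings $\kappa_\pm:N_\delta\to Y$ taking $\Lambda_0$ to $\Lambda_\pm$. For $A\subset N_\delta$, a map $\R\times A\to SY$ is \textit{standard at the ends} if it equals $\id\times\kappa_\pm$ for $\pm t$ large. In a family we ask this to hold uniformly. A \textit{concordance} is an embedding of $\R\times\Lambda_0$ that is standard at the ends. The words \textit{totally real} refer to a compatible $J$ on $SY$ that equals $J_0$ on the ends of the two charts.

A \textit{thickening} of a Lagrangian concordance $f$ is a symplectic embedding $j:\R\times N_\varepsilon\to SY$ that extends $f$ and is standard at the ends. Compact families admit thickenings, by the Weinstein neighborhood theorem. If $\Lambda'$ is Legendrian isotopic to $\Lambda_0^{(n)}$ inside $N_\varepsilon$, we call $j(\R\times\Lambda')$ an \textit{$n$-fold stabilization} of $f$.

The idea behind Theorem \ref{main} is to avoid constructing zigzags in families. We corrugate all the surfaces $f_u$ at once, as in convex integration, until they carry the same two-form as the cylinder over a fixed sinusoid $\Gamma\subset N_\varepsilon$. Their neighborhoods are then symplectomorphic to a neighborhood of $\R\times\Gamma$, and a single Legendrian approximation of $\Gamma$ serves for every $u$. Theorems \ref{symp} and \ref{conc} need a further argument, because the number of zigzags depends on the family while we want infinitely many classes for one knot. We obtain them all from two loops of concordances in a handlebody, by embedding the handlebody in infinitely many ways.

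In Section 1 we prove Theorem \ref{main}. In Section 2 we turn loops of concordances into symplectomorphisms. Section 3 contains the uniform bound on the number of zigzags and the proof of Theorem \ref{conc}, and Section 4 the closed examples. Section 5 lists some problems that remain open.

\section{Reduction to a corrugated cylinder}

Let $A\subset N_\delta$ be a solid torus and let $j:\R\times A\to SY$ be a symplectic embedding that is standard at the ends. The form $j^*\lambda-\lambda$ is closed and vanishes for $|t|$ large. We call its integral along a line $\R\times\{a\}$ the \textit{period} of $j$. If the period is zero, then $j^*\lambda-\lambda$ has a primitive that vanishes at both ends. This section is devoted to the following statement.

\begin{prop}\label{key}
Let $\{f_u\}$ and $Q$ be as in Theorem \ref{main}, and fix thickenings of the $f_u$ for $u$ near $Q$. For all small $\varepsilon>0$ there exist
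\begin{itemize}
\item a family of smooth embeddings $F_u:\R\times N_\varepsilon\to SY$ extending $f_u$;
\item a knot $\Gamma=\{y=0,\ z=\rho(\theta)\}$ with a tubular neighborhood $T\subset \mathrm{int}\,N_\varepsilon$;
\item a family of symplectic embeddings $j_u:\R\times T\to F_u(\R\times N_\varepsilon)$,
\end{itemize}
with $F_u$ and $j_u$ standard at the ends, such that the following hold.
\begin{enumerate}
\item[(a)] For $u$ near $Q$, both $F_u$ and $j_u$ are restrictions of the given thickening.
\item[(b)] The families $j_u|_{\R\times\Gamma}$ and $F_u|_{\R\times\Gamma}$ are isotopic inside the images of the $F_u$, relative to the ends and to $Q$.
\item[(c)] If the given thickenings have period zero, so do all the $j_u$.
\end{enumerate}
\end{prop}

\begin{proof}
We write $\tau$ for the $\R$-coordinate on the source. The words ``over $Q$'' mean for $u$ in a neighborhood of $Q$, which we shrink when needed.

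A Lagrangian plane is totally real for every compatible almost complex structure. We can therefore replace $J$ by a family $J_u$, unchanged at the ends of the charts, with two properties: each $f_u$ is totally real for $J_u$, and over $Q$ the thickening carries $J_0$ to $J_u$ near the surface. The vectors $J_u\partial_\tau f_u$ and $J_u\partial_\theta f_u$ frame the normal bundle of $f_u$. Choose tubular neighborhoods $F_u$, standard at the ends and equal to the thickenings over $Q$, with
\[
\partial_zF_u=J_u\partial_\tau f_u,\qquad \partial_yF_u=J_u\partial_\theta f_u\qquad\text{along }\R\times\Lambda_0 .
\]

\medskip
\textit{Step 1: corrugation.} On $\{y=0\}$ consider the functions
\[
a=\omega(\partial_\tau F_u,\partial_\theta F_u),\qquad b=\omega(\partial_\tau F_u,\partial_zF_u).
\]
We have $b>0$ at $z=0$, hence everywhere if $\varepsilon$ is small. The standard form restricts to $e^\tau d\tau\wedge dz$ on $\{y=0\}$. So $q=a/b$ vanishes identically for $|\tau|$ large and over $Q$. In particular $q$ and its first derivatives are bounded. Fix $K>2\sup|q|$, and for a large integer $M$ put
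\[
\rho(\theta)=\frac KM\sin M\theta,\qquad g_0(\tau,\theta)=(\tau,\theta,0,\rho(\theta)),\qquad g_u=F_u\circ g_0 .
\]
On a compact range of $\tau$,
\[
\partial_\tau g_u=\partial_\tau f_u+O(1/M),\qquad
\partial_\theta g_u=\partial_\theta f_u+K\cos(M\theta)\,J_u\partial_\tau f_u+O(1/M).
\]
For $M$ large these vectors are independent over $\mathbb C$. At the ends, and more generally for any graph $\{y=0,\ z=z(\tau,\theta)\}$ in the model, the tangent vectors are $\partial_\tau+z_\tau J_0\partial_\tau$ and $\partial_\theta+z_\theta J_0\partial_\tau$, which are also independent. Hence $g_u$ is totally real.

Write $g_u^*\omega=w\,d\tau\wedge d\theta$. Then
\[
w=b\cdot\bigl(K\cos M\theta+q(\tau,\theta,\rho(\theta))\bigr).
\]
Where $|\cos M\theta|\ge1/2$, the function $w$ has the sign of $\rho'$. The rest of the circle consists of $2M$ intervals $I_k$, each containing one zero $\theta_k$ of $\rho'$. On $I_k$ the derivative of $K\cos M\theta$ has absolute value at least $\sqrt3KM/2$. The derivative of $q(\tau,\theta,\rho(\theta))$ is at most $|q_\theta|+K|q_z|$, independently of $M$. So for $M$ large $w$ has exactly one zero $\theta_k(u,\tau)$ in $I_k$, and this zero is simple. It depends smoothly on $(u,\tau)$, and equals $\theta_k$ for $|\tau|$ large and over $Q$. We now fix $M$.

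\medskip
\textit{Step 2: straightening the folds.} Choose bump functions $\phi_k$ on the circle, with disjoint supports and with $\phi_k=1$ on $I_k$. Precompose $g_u(\tau,\cdot)$ with the time-one flow of
\[
\sum_k\bigl(\theta_k(u,\tau)-\theta_k\bigr)\,\phi_k\,\partial_\theta .
\]
Here and below we keep the notation $g_u$ and $w$ after each change. Now $w$ and $\rho'$ have the same sign and the same simple zeros. Therefore
\[
w=m\,\rho'(\theta)
\]
for a smooth positive function $m(u,\tau,\theta)$, which equals $e^\tau$ for $|\tau|$ large and over $Q$.

\medskip
\textit{Step 3: adjusting the areas.} Write $g_u^*\lambda=A\,d\tau+B\,d\theta$. For $|\tau|$ large, $A=0$ and $B=e^\tau\rho'$. Put $I_u(\theta)=\int_\R A\,d\tau$. Integrating the identity $w=\partial_\tau B-\partial_\theta A$ in $\tau$ gives
\begin{equation}\label{per}
I_u'(\theta)=r_u(\theta)\,\rho'(\theta),\qquad\text{where}\quad r_u=-\int_\R(m-e^\tau)\,d\tau .
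\end{equation}
Over $Q$ the function $I_u$ is constant, equal to the period of the thickening. Extend this constant to a smooth function $c_u$ on $P$, taking $c_u=0$ in the situation of (c).

Choose $\chi(\tau)\ge0$ with $\int e^\tau\chi\,d\tau=1$, supported in a unit interval far out in the positive end. By moving the interval further we make $\sup\chi$ as small as we like. On that interval $g_u$ is the graph $z=\rho(\theta)$, and we replace it by the graph
\[
z=\rho(\theta)+\chi(\tau)\bigl(I_u(\theta)-c_u\bigr).
\]
Nothing changes over $Q$, and the surface remains embedded and totally real. By \eqref{per}, on the interval we now have
\[
w=e^\tau z_\theta=e^\tau(1+\chi r_u)\,\rho',
\]
so $m$ is still positive. Since $\int e^\tau\chi'\,d\tau=-1$, the new function $I_u$ is the constant $c_u$. Applying \eqref{per} to the new surface, we find that $\int(m-e^\tau)\,d\tau=0$ for every $\theta$.

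It follows that
\[
\tau'=\log\int_{-\infty}^\tau m(u,s,\theta)\,ds
\]
is strictly increasing in $\tau$, and equals $\tau$ for $|\tau|$ large and over $Q$. Reparametrizing by the coordinates $(\tau',\theta)$ we obtain
\begin{equation}\label{iso}
g_u^*\omega=e^\tau\rho'\,d\tau\wedge d\theta=g_0^*\omega,\qquad \int_\R\lambda(\partial_\tau g_u)\,d\tau=c_u .
\end{equation}
The changes of Steps 2 and 3 can be undone by scaling the vector field, the graph and $\tau'-\tau$ to zero. This will give (b).

\medskip
\textit{Step 4: extension to a neighborhood.} Let $e_1,e_2$ be a basis of a totally real plane $E$. Since $\omega(\cdot,J\cdot)$ is positive definite, there is a unique $\nu\in JE$ with
\[
\omega(e_1,\nu)=1,\qquad\omega(e_2,\nu)=0 .
\]
The vectors $e_1,e_2,\nu$ span a hyperplane, on which $\omega$ is determined by the number $\omega(e_1,e_2)$. Apply this to the coordinate vectors of $g_0$, using $J_0$, and to those of $g_u$, using $J_u$. By \eqref{iso}, the map taking one triple to the other is an isomorphism of hyperplanes that preserves $\omega$.

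Such a map extends to a symplectic isomorphism of the four-dimensional spaces, and the extensions form an affine line. Indeed, the image of a fourth basis vector only has to satisfy three independent linear equations. We can therefore choose the extensions smoothly in $(u,\tau,\theta)$. We take them to be the differential of the charts at the ends, and that of the thickening over $Q$.

Choose embeddings of a thin neighborhood of $\R\times\Gamma$ that extend $g_u\circ g_0^{-1}$ with these differentials, that are standard at the ends, and that equal the thickenings over $Q$. They pull $\omega$ back to forms that agree with the standard one at the points of $\R\times\Gamma$. Apply Moser's argument, with the primitive given by the radial homotopy in the normal disks of $\Gamma$. This primitive vanishes along $\R\times\Gamma$. It also vanishes identically for $|\tau|$ large and over $Q$, since the homotopy preserves $\tau$. By compactness, the Moser flow is defined on $\R\times T$ for a tubular neighborhood $T$ independent of $u$. This gives $j_u$, with $j_u\circ g_0=g_u$, and proves (a) and (b). By \eqref{iso} the period of $j_u$ is $c_u$, which proves (c).
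\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a Legendrian knot $\Lambda'\subset\mathrm{int}\,T$ that is smoothly isotopic to $\Gamma$ in $T$. It is smoothly isotopic to $\Lambda_0$ in $N_\varepsilon$. Smoothly isotopic Legendrian knots in a contact three-manifold have a common stabilization \cite{FT,DG}. So for every large $n$, after stabilizing $\Lambda'$ inside $T$, we may assume that it is Legendrian isotopic to $\Lambda_0^{(n)}$ in $\mathrm{int}\,N_\varepsilon$. Set $L_u=j_u(\R\times\Lambda')$. These are Lagrangian concordances, and over $Q$ they are stabilizations of $f_u$ by (a). To isotope them to $f_u$, move $\Lambda'$ to $\Gamma$, apply (b), and then move $\Gamma$ to $\Lambda_0$.
\end{proof}

\section{From loops to symplectomorphisms}

From now on $\Lambda_-=\Lambda_+=\Lambda$. We identify $N=N_\delta$ with a standard neighborhood of $\Lambda$, and place $\Lambda^{(n)}$ in its interior. A loop of concordances is a family $\{f_u\}_{u\in[0,1]}$ that equals the inclusion for $u$ near $0$ and $1$. We say that the loop is \textit{formally real} if the differentials $df_u$ are homotopic to totally real ones, through injective bundle maps covering $f_u$, relative to the ends and to $u\in\{0,1\}$. We use the parametric and relative $h$-principle for totally real embeddings \cite{Gro,EMi}, in the following form.

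\begin{quoted}[Gromov]
A formally real loop of concordances is homotopic to a loop of totally real concordances.
\end{quoted}

For $A\subset N$, let $\mathcal E(A)$ be the space of smooth embeddings $\R\times A\to\R\times Y$ that are standard at the ends.

\begin{lemma}\label{frame}
If $A\subset N$ is a solid torus with core $\gamma$, then the restriction $\pi_1\mathcal E(A)\to\pi_1\mathcal E(\gamma)$ is injective.
\end{lemma}
\begin{proof}
Restriction is a Serre fibration. By the uniqueness of tubular neighborhoods, its fiber is weakly equivalent to the space of normal framings of the cylinder that are standard at the ends. This is $\Omega\,\mathrm{Map}(S^1,SO(2))$, whose components are contractible.
\end{proof}

\begin{prop}\label{realize}
Let $\{\Phi_u\}$ be a compactly supported smooth isotopy of $\R\times Y$, with $\Phi_0=\id$ and with $\Phi_1=\id$ near $\R\times N$. Suppose that the loop $\Phi_u|_{\R\times\Lambda}$ is formally real. Then for all large $n$ there is a compactly supported Hamiltonian isotopy $\{\Psi_u\}$ of $SY$, starting at the identity, such that $\Psi_1=\id$ near $\R\times\Lambda^{(n)}$ and
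\[
[\Psi_1]=[\Phi_1]\quad\text{in}\quad\pi_0\Diff_c\bigl(\R\times(Y\setminus\Lambda^{(n)})\bigr).
\]
\end{prop}
\begin{proof}
By Gromov's theorem the loop is homotopic to a totally real loop $\{f_u\}$. Apply Proposition \ref{key} with $P=[0,1]$ and $Q=\{0,1\}$, using the inclusion as the thickening. We obtain loops $\{F_u\}$ in $\mathcal E(N_\varepsilon)$ and $\{j_u\}$ in $\mathcal E(T)$. By Lemma \ref{frame} for the core $\Lambda$, the first is homotopic to the restriction of $\{\Phi_u\}$. By (b) and Lemma \ref{frame} for the core $\Gamma$, the second is homotopic to the restriction of $\{F_u\}$. Hence $\{j_u\}$ and $\{\Phi_u|_{\R\times T}\}$ are homotopic loops.

By (c) we can write $j_u^*\lambda-\lambda=dh_u$, with $h_u$ vanishing at both ends. The velocity field $X_u$ of $j_u$ satisfies
\[
\iota_{X_u}\omega=d\bigl((\partial_uh_u)\circ j_u^{-1}-\lambda(X_u)\bigr),
\]
and the function on the right vanishes at both ends. Cut it off near the image of $\R\times\partial T$. We get a compactly supported Hamiltonian isotopy with $\Psi_u=j_u$ on $\R\times T'$, where $T'$ is a smaller tubular neighborhood of $\Gamma$.

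Thus $\{\Psi_u\}$ and $\{\Phi_u\}$ lift homotopic loops under the fibration $\Diff_c(\R\times Y)\to\mathcal E(T')$. So $\Psi_1$ and $\Phi_1$ are isotopic through compactly supported diffeomorphisms that fix $\R\times T'$ pointwise. As in the proof of Theorem \ref{main}, for every large $n$ the interior of $T'$ contains a Legendrian knot $\Lambda'$ that is carried to $\Lambda^{(n)}$ by a contactomorphism supported in $N$. Conjugate everything by the lift of this contactomorphism to $SY$. The lift is supported in $\R\times N$, so the conjugation does not change $\Phi_1$.
\end{proof}

\section{A uniform bound on the number of zigzags}

Let $G=\pi_0\Diff_c(S^1\times\R^3)$. This group is abelian, because two diffeomorphisms can be isotoped to have disjoint supports, and we write it additively. Let $H$ be the three-dimensional handlebody of genus two, so that $[-1,1]\times H$ is a regular neighborhood of a theta-graph in a four-manifold. Given a diffeomorphism $\beta$ of $[-1,1]\times H$ that is the identity near the boundary, and an embedding $e$ of $[-1,1]\times H$ in a four-manifold, let $e_*\beta$ be $e\beta e^{-1}$ extended by the identity. We rely on the following result of \cite{Wat}.

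\begin{quoted}[Watanabe]
There is one such diffeomorphism $\beta$ with the following property. As $e$ ranges over the orientation-preserving embeddings of $[-1,1]\times H$ in $S^1\times\R^3$, the classes $[e_*\beta]$ generate a subgroup of $G$ of infinite rank.
\end{quoted}

Here $\beta$ is the monodromy of the theta-graph surgery, which is supported in a neighborhood of the graph. The graphs denoted $\Theta(1,t,t^p)$ in \cite{Wat}, for $p\ge3$, already give infinite rank. We use nothing else about $\beta$.

The oriented frame bundle of $S^1\times\R^3$ has fundamental group $\Pi=\Z\times\Z/2$. Fix a framing of $[-1,1]\times H$. Under an embedding $e$, the two one-handles of $H$ determine a pair $a=(a_1,a_2)\in\Pi^2$. In dimension four homotopic graphs are isotopic, and an arc has two normal framings, so $a$ determines $e$ up to isotopy. We thus obtain a function
\[
\mathsf b:\Pi^2\to G,\qquad \mathsf b(a)=[e_*\beta],
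\]
whose values generate a subgroup of infinite rank.

\begin{prop}\label{uniform}
There is an integer $n_0$ with the following property. Let $\Lambda$ be a Legendrian knot in a connected contact three-manifold $Y_0$, and let $n\ge n_0$. Let $Y$ be either $Y_0\setminus\Lambda^{(n)}$ or the result of Legendrian surgery on $\Lambda^{(n)}$. Suppose that there is an orientation-preserving embedding $\iota:\R\times Y\to S^1\times\R^3$ which is onto on fundamental groups and sends the meridian of $\Lambda$ to a nonzero class. Then the homomorphism
\[
\iota_*:\pi_0\Symp(SY)\to G
\]
has image of infinite rank. In the first case, this already holds for the subgroup of classes that are trivial by a compactly supported Hamiltonian isotopy of $SY_0$.
\end{prop}

\begin{proof}
\textit{Step 1: two loops in a handlebody.} Let $N^+$ be a standard neighborhood of $\Lambda$ with convex boundary, containing $N$ in its interior. Attach four contact one-handles $h_1,h_2,h_1',h_2'$ to it. Let $W$ be the interior of the resulting handlebody, and let $W_1$ be the interior of $N^+\cup h_1\cup h_2$. The pair $(W,\Lambda)$ does not depend on $Y_0$.

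Choose an embedding $e:H\to W_1\setminus N$ whose $i$-th one-handle runs once over $h_i$. For $i\in\{1,2\}$, let $e^i:H\to W_1\setminus N$ be obtained from $e$ by pushing a finger of the $i$-th handle once across $N$. There is a compactly supported isotopy $\varphi_u$ of $W_1$ with $\varphi_1e=e^i$. We use the same letters for the products of these maps with the identity of $\R$, and set
\[
\Phi_u=\varphi_u\,(e_*\beta)\,\varphi_u^{-1}\,(e_*\beta)^{-1}.
\]
This is a compactly supported isotopy of $\R\times W_1$, from the identity to $\Phi_1=(e^i_*\beta)(e_*\beta)^{-1}$. Notice that $\Phi_1$ is the identity near $\R\times N$.

\medskip
\textit{Step 2: cancelling the formal obstruction.} We do not claim that the loop $\Phi_u|_{\R\times\Lambda}$ is formally real. Instead we subtract a second copy of it. Let $\sigma:W_1\to W$ be a smooth embedding which is the identity near $N$ and carries $h_1,h_2$ along $h_1',h_2'$. Put $\Phi'_u=\sigma\Phi_u\sigma^{-1}$, extended by the identity, and
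\[
\Xi_u=\begin{cases}\Phi_{2u},& u\le 1/2,\\ \Phi'_{2-2u}\,(\Phi'_1)^{-1}\,\Phi_1,& u\ge1/2,\end{cases}
\]
reparametrized so as to be smooth in $u$. Restricted to $\R\times\Lambda$, this is the loop of $\Phi$ followed by the reverse of the loop of $\Phi'$.

Take $J$ invariant under translation, and choose an invariant complex trivialization of $T(\R\times W)$. In this trivialization $d\sigma$ is a map $W_1\to GL_4^+(\R)$ that equals the identity near $N$. The manifold $W_1$ retracts onto the union of $N$ and two arcs, and $\pi_1U(2)\to\pi_1GL_4^+(\R)$ is onto. So after changing the trivialization along $h_1'$ and $h_2'$, we may assume that $d\sigma$ is null-homotopic relative to $N$.

The differentials of the two loops are maps from $[0,1]\times\R\times\Lambda$ to the space of injective real linear maps $\R^2\to\mathbb C^2$. They differ by composition with $d\sigma$, so they are homotopic relative to the ends and to $u\in\{0,1\}$. Hence the differential of $\Xi_u|_{\R\times\Lambda}$ is homotopic to that of the constant loop, which is totally real. This shows that $\Xi_u|_{\R\times\Lambda}$ is formally real.

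Apply Proposition \ref{realize} to $\Xi$ in the manifold $W$, once for each $i$. We obtain an integer $n_0$ and, for each $n\ge n_0$, two symplectomorphisms
\[
\psi_1,\psi_2\in\Symp\bigl(S(W\setminus\Lambda^{(n)})\bigr).
\]
They are Hamiltonian isotopic to the identity in $SW$. In the complement of $\R\times\Lambda^{(n)}$, the map $\psi_i$ is smoothly isotopic to
\begin{equation}\label{class}
\bigl((\sigma e^i)_*\beta\cdot((\sigma e)_*\beta)^{-1}\bigr)^{-1}\cdot\bigl(e^i_*\beta\cdot(e_*\beta)^{-1}\bigr).
\end{equation}
Both maps and both isotopies are supported away from $\R\times N'$, for a small neighborhood $N'$ of $\Lambda^{(n)}$. If $Y$ is obtained by surgery, we perform the surgery inside $N'$.

\medskip
\textit{Step 3: embedding the handlebody.} Fix a standard neighborhood $N^+$ of $\Lambda$ in $Y_0$. A contact one-handle is a standard neighborhood of a Legendrian arc. So any four disjoint Legendrian arcs outside $N^+$, with endpoints at the feet of the handles, give a contact embedding $\eta:W\to Y_0$ whose restriction to a neighborhood of $N$ is fixed. Through $\eta$, the maps $\psi_i$ become compactly supported symplectomorphisms of $SY$.

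Let $a$ and $a'$ in $\Pi^2$ be the classes of the embeddings $\iota\eta e$ and $\iota\eta\sigma e$. The pair $(a,a')$ takes every value in $\Pi^2\times\Pi^2$. Indeed, $\pi_1(Y_0\setminus N^+)$ surjects onto $\pi_1Y$ and hence onto $\Z$, so the homotopy classes of the four arcs control the four $\Z$-components. Stabilizing an arc changes its contact framing by one, and hence changes the corresponding $\Z/2$-component.

The finger move multiplies the $i$-th generator by a conjugate of a framed meridian of $\Lambda$. Since $\Pi$ is abelian, it adds to $a$, and likewise to $a'$, an element $v_i\in\Pi^2$ that does not depend on $\eta$. Only the $i$-th entry of $v_i$ is nonzero, and by hypothesis it has infinite order. Put
\[
D_i(a)=\mathsf b(a+v_i)-\mathsf b(a).
\]
Let $R\subset G$ be generated by the classes of $\psi_1$ and $\psi_2$, for all embeddings $\eta$. By \eqref{class},
\[
D_i(a)-D_i(a')\in R\qquad\text{for all }a,a'\in\Pi^2\text{ and }i=1,2 .
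\]
So in $G/R$ the function $D_i$ is a constant $d_i$, and
\[
\mathsf b(a+k_1v_1+k_2v_2)=\mathsf b(a)+k_1d_1+k_2d_2\qquad(k_1,k_2\in\Z).
\]
The elements $v_1,v_2$ generate a subgroup of finite index in $\Pi^2$. The values of $\mathsf b$ therefore generate a finitely generated subgroup of $G/R$. Since they generate a subgroup of infinite rank in $G$, the group $R$ has infinite rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conc}]
Take $Y_0=S^3$, $\Lambda=U$ and $n\ge n_0$. Then $\R\times(S^3\setminus U^{(n)})$ is diffeomorphic to $S^1\times\R^3$, with the meridian as a generator, so Proposition \ref{uniform} applies.

Let $\mathcal L$ be the space of Lagrangian concordances from $U^{(n)}$ to itself. Each of them has the normal framing $(J\partial_\tau f,J\partial_\theta f)$. So a loop in $\mathcal L$ lifts to a loop of tubular neighborhoods, uniquely up to homotopy by Lemma \ref{frame}. Extend this loop to a compactly supported smooth isotopy of $\R\times S^3$ and take the final diffeomorphism. This defines a homomorphism $\pi_1\mathcal L\to G$.

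Suppose that $\{\Psi_u\}$ is a compactly supported Hamiltonian isotopy from the identity, with $\Psi_1=\id$ near $\R\times U^{(n)}$. Its restriction to $\R\times U^{(n)}$ is a loop in $\mathcal L$, whose image in $G$ is $[\Psi_1]$. By the last statement of Proposition \ref{uniform}, the homomorphism has image of infinite rank.
\end{proof}

\section{A closed example}

It remains to find a closed contact manifold that satisfies the hypothesis of Proposition \ref{uniform}. We need a Legendrian surgery on a highly stabilized knot which embeds in $S^1\times\R^3$.

\begin{proof}[Proof of Theorem \ref{symp}]
Let $n\ge n_0$ with $n\geq1$, and put $p=2n+2$ and $g=p-1$. Consider the star-shaped plumbing graph with central weight $-2$ and four legs. Two legs consist of one vertex of weight $-p$, and the other two are chains of $p-1$ vertices of weight $-2$. Realize the corresponding link of unknots as a Legendrian link, with a copy of $U$ for each weight $-2$ and a copy of $U^{(n)}$ for each weight $-p$. Legendrian surgery gives a Stein fillable contact structure on the boundary $Y$ of the plumbing \cite{Gom}. Single out one of the two vertices of weight $-p$, and let $Y_0$ be the result of surgery on all the other components. Then $Y$ is the Legendrian surgery on a knot $\Lambda^{(n)}\subset Y_0$.

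The manifold $Y$ is Seifert fibered over $S^2$, with four singular fibers of order $p$ and Euler number
\[
-2+2\cdot\frac1p+2\cdot\frac{p-1}p=0 .
\]
Its invariants can thus be written as $(\frac1p,\frac1p,-\frac1p,-\frac1p)$, and $b_1(Y)=1$.

Let $r$ be the rotation of $\R^3$ by $2\pi/p$ about an axis. Join two points of the axis by $p$ disjoint arcs that are permuted cyclically by $r$, and let $\Sigma$ be the boundary of an invariant regular neighborhood of this graph. The surface $\Sigma$ has genus $g$ and meets the axis in four points. With respect to the orientation of $\Sigma$, the map $r$ rotates by $2\pi/p$ at two of them and by $-2\pi/p$ at the other two. The quotient is a sphere. Hence the mapping torus of $r|_\Sigma$ has the Seifert invariants above, and is diffeomorphic to $Y$. It lies in the mapping torus of $r$, which is $S^1\times\R^3$. A tubular neighborhood gives an embedding $\iota:\R\times Y\to S^1\times\R^3$, which we may take to preserve the orientation. It is onto on fundamental groups because $\Sigma$ is connected.

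The linking matrix of the plumbing has a null vector. Its entries are $p$ at the center, $1$ at the two vertices of weight $-p$, and $p-1,p-2,\dots,1$ along the two chains. This vector defines a homomorphism $H_1(Y)\to\Z$ that sends the meridian of $\Lambda$ to $1$. As $b_1(Y)=1$, the meridian has nonzero image under $\iota$. Proposition \ref{uniform} now shows that the image of
\[
\pi_0\Symp(SY)\longrightarrow\pi_0\Diff_c(\R\times Y)\xrightarrow{\ \iota_*\ }G
\]
has infinite rank.

Finally, the symplectomorphism induced by a loop $\{\gamma_t\}$ of contactomorphisms is obtained by cutting off the lifted Hamiltonian isotopy. It is smoothly isotopic to the level-preserving map $(t,y)\mapsto(t,\gamma_t(y))$, so its smooth class comes from $\pi_1\Diff(Y)$. Since $Y$ is Haken, this group is isomorphic to the center of $\pi_1Y$ by the theorem of Hatcher and Ivanov \cite{Hat,Iva}, and the center is infinite cyclic.
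\end{proof}

\section{Further problems}

Our symplectomorphisms are obtained by moving the core of a Weinstein handle around a loop. We have no obstruction to undoing them once the negative end is filled, and we make no claim about closed symplectic manifolds or Stein surfaces. Also, the number $n_0$ comes from a compactness argument and we have not estimated it.

\begin{question}
What is the smallest $n$ for which the conclusion of Theorem \ref{conc} holds?
\end{question}

Composing the loops of Theorem \ref{conc} with a cap from \cite{Lin} gives loops of exact Lagrangian caps of $U^{(n)}$. Our proof does not detect them, because it relies on embedding the complement of the surface in $S^1\times\R^3$.

\begin{question}
Is there a Legendrian knot whose space of exact Lagrangian caps has a component with infinitely generated fundamental group?
\end{question}

Theorem \ref{symp} says that a symplectization has many more automorphisms than the contact manifold accounts for. It does not settle the following question, which is Problem 40 of \cite{MS}; see \cite{Iid} for recent positive results.

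\begin{question}
Are two closed contact three-manifolds with symplectomorphic symplectizations contactomorphic?
\end{question}

\end{document}
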